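\documentclass[12pt]{amsart}

\usepackage{amsmath,amsthm,amssymb,enumerate}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{thm}[subsection]{Theorem}
\newtheorem{defn}[subsection]{Definition}
\newtheorem{claim}[subsection]{Claim}
\newtheorem{corr}[subsection]{Corollary}
\newtheorem{lemma}[subsection]{Lemma}
\newtheorem{remark}[subsection]{Remark}

\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\F}{\mathbb F}
\newcommand{\C}{\mathbb C}
\newcommand{\Qbar}{\overline{\mathbb Q}_p}
\newcommand{\Cx}{\mathcal C}
\newcommand{\FP}{\mathrm{FP}_\infty}
\newcommand{\co}{\mathrm{co}}
\newcommand{\mm}{/\!/}
\newcommand{\gG}{\mathfrak g}
\newcommand{\gS}{\mathfrak s}

\DeclareMathOperator{\Hr}{H}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Des}{Des}
\DeclareMathOperator{\GL}{GL}

\begin{document}
\pagestyle{plain}

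\title{On the Pontrjagin ring of a Kac-Moody group}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $K$ be the unitary form of a complex Kac-Moody group, with Weyl group $W$. Kitchloo proved that the Pontrjagin ring of $K$ is finitely generated over any field of positive characteristic. For every $K$ we determine all commutative Noetherian rings $R$ such that $\Hr_*(K,R)$ is finitely generated, and we show that it is then finitely presented and of type $\FP$. This always happens if $R$ has positive characteristic. It happens for $R=\Q$ exactly when $W$ is virtually abelian, and for $R=\Z$ exactly when $K$ is compact. Over a field of positive characteristic we also give sharp bounds for the degrees of generators and relations, and we find a sub Hopf algebra of finite index whose global dimension is the virtual cohomological dimension of $W$.
\end{abstract}

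\maketitle
\tableofcontents

\section{Introduction}

The homology of a Kac-Moody group $K$ is a ring under the Pontrjagin product. For most $K$ this ring grows exponentially and is far from commutative, so there is no formal reason for it to satisfy any finiteness condition. Kitchloo \cite{Ki}, building on work of Kac and Peterson, proved that it is nevertheless finitely generated when the coefficients form a field of positive characteristic. His theorem says nothing about relations or about other coefficients, and he singled out the rational Pontrjagin ring as not understood.

In this paper we decide, for all Kac-Moody groups and all Noetherian coefficient rings, when the Pontrjagin ring is finitely generated. Whenever it is, we show that the relations and all higher syzygies are finitely generated too. Over a field of positive characteristic the underlying reason is that the Pontrjagin ring resembles the group ring of the Weyl group. It has sub Hopf algebras that play the part of the torsion free subgroups of finite index, and they have the same cohomological dimension as those subgroups.

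Earlier results on the ring structure concern special families. The mod $p$ Pontrjagin rings in rank two are computed in \cite[Section 10]{Ki}. Zhao and Gao \cite{ZG} computed the rational Pontrjagin ring when the Weyl group is a free product of groups of order two. Their answer is infinitely generated in rank at least three, so this case of our rational theorem is theirs. We also mention the work of Kono and Kozima \cite{KoK} on the homology of the untwisted affine groups, that of Zhao and Jin \cite{ZJ} on the rational homotopy type of $K$ as a space, and the theorem of Broto and Kitchloo \cite{BK} that the mod $p$ cohomology of $BK$ is Noetherian.

From \cite{Ki} we take the idea of comparing the Pontrjagin ring with the Nil Hecke ring. In positive characteristic we combine it with a finite resolution over the Nil Hecke ring, and with the Bockstein spectral sequence. In characteristic zero we exhibit infinitely many indecomposables. They are detected by the odd power sums of the roots, and the proof that these do not vanish uses $p$-adic interpolation.

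\section{Background and Statement of New Results}

Let $A=(a_{ij})_{i,j\in I}$ be a generalized Cartan matrix. It need not be symmetrizable or indecomposable. Let $K$ be the unitary form of the corresponding minimal Kac-Moody group over $\C$, with maximal torus $T$. Our general reference is \cite{Ku}. One may take $T$ of rank $2|I|-\operatorname{rk}(A)$, or one may take the simply connected form, for which $T$ has rank $|I|$. As a space the first group is the product of the second with a torus, and they have the same flag variety $K/T$. Everything below applies to both.

The Weyl group $W$ is a Coxeter group with generators $r_i$, $i\in I$, and length function $l$. We write $m_{ij}$ for the order of $r_ir_j$, and $\alpha_i$, $h_i$ for the simple roots and coroots. A subset $J\subseteq I$ is \emph{spherical} if it generates a finite subgroup of $W$. In that case $w_J$ denotes the longest element of this subgroup, and $K_J\supseteq T$ the corresponding compact Levi factor. The group $K$ is compact if and only if $W$ is finite. It is known that $W$ is virtually abelian if and only if every indecomposable component of $A$ is of finite type, of affine type, or of size $2\times 2$ (see \cite{H}).

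A module is of \emph{type $\FP$} if it has a resolution by finitely generated free modules, or equivalently by finitely generated projective modules. If two terms of a short exact sequence are of type $\FP$, then so is the third \cite[Proposition 1.4]{Bi}. We say that the $R$-algebra $\Hr_*(K,R)$ is of type $\FP$ if its trivial left module $R$ is.

Kitchloo's theorem \cite[Theorem 2.3]{Ki} gives condition (a) below when $R$ is a field of positive characteristic. Our main result is:

\begin{thm}\label{main}
Let $R$ be a commutative Noetherian ring, and let $\overline R$ be its quotient by the ideal of elements of finite additive order. The following are equivalent:
\begin{enumerate}
\item[(a)] $\Hr_*(K,R)$ is a finitely generated $R$-algebra.
\item[(b)] $\Hr_*(K,R)$ is a finitely presented $R$-algebra.
\item[(c)] $\Hr_*(K,R)$ is of type $\FP$.
\item[(d)] At least one of the following holds:
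\begin{enumerate}
\item[(i)] $\overline R=0$, that is, $R$ has positive characteristic;
\item[(ii)] $\overline R$ is a $\Q$-algebra and $W$ is virtually abelian;
\item[(iii)] $W$ is finite.
\end{enumerate}
\end{enumerate}
\end{thm}

\begin{corr}
For every $K$ and every $n>0$ the ring $\Hr_*(K,\Z/n)$ is finitely presented. The algebra $\Hr_*(K,\Q)$ is finitely generated if and only if $W$ is virtually abelian. If $R$ is a proper subring of $\Q$, then $\Hr_*(K,R)$ is finitely generated over $R$ if and only if $K$ is compact.
\end{corr}

For fields of positive characteristic we can say more.

\begin{thm}\label{virtual}
Let $\F$ be a field of positive characteristic. Then $H=\Hr_*(K,\F)$ has a normal sub Hopf algebra $U$, concentrated in even degrees and with $H\mm U$ finite dimensional, such that:
\begin{enumerate}
\item[(a)] $\F$ has a finite resolution by finitely generated free $U$-modules.
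\item[(b)] $\Ext^s_U(\F,U)\cong \Hr^s(W,\F[W])$ as vector spaces, for all $s$. In particular, the global dimension of $U$ is the virtual cohomological dimension of $W$ over $\F$.
\end{enumerate}
Furthermore, $\Ext_H(\F,\F)$ is a finitely generated algebra.
\end{thm}

Let $\pi:K\to K/T$ be the projection, and $\psi:K/T\to BT$ its classifying map. Given a field $\F$, put
\[ S=\psi^*\Hr^*(BT,\F),\qquad B=\pi_*\Hr_*(K,\F). \]
Thus $S$ is the subalgebra of $\Hr^*(K/T,\F)$ generated in degree two, and $B$ is the Hopf algebra called $A_\F^*$ in \cite{Ki}. The Pontrjagin ring is an extension of $B$ by a finite dimensional exterior algebra. In positive characteristic $S$ is finite dimensional, and its top degree controls the presentation:

\begin{thm}\label{degrees}
Let $\F$ have characteristic $p>0$, and let $2m$ be the top degree of $S$.
\begin{enumerate}
\item[(a)] $B$ has a presentation with generators and relations of degree at most $2m$, except that relations of degree up to $2m+6$ are allowed when $p=2$ and some $m_{ij}$ equals $6$.
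\item[(b)] $\Hr_*(K,\F)$ has a presentation with generators of degree at most $2m+1$ and relations of degree at most $4m+2$.
\end{enumerate}
Each of these bounds is attained for some $K$.
\end{thm}

\section{The Nil Hecke Ring and Hopf modules}\label{nil}

In this section the coefficients lie in an arbitrary field $\F$. We write $H=\Hr_*(K)$ and $N=\Hr_*(K/T)$. For a graded vector space $M$, we write $P(M)$ for its Poincar\'e series in the variable $t$, and $M^+$ for its part of positive degree. Let $\delta_w\in N_{2l(w)}$ be the Schubert classes and $\delta^w$ the dual classes, and put $\delta_i=\delta_{r_i}$. Roots will be regarded as classes of degree two on $BT$ and on $K/T$. We shall use the following known facts.

\begin{enumerate}
\item[(F1)] (\cite{KK}, \cite[Sections 3--5]{Ki}.) Set $\delta_u\delta_v=\delta_{uv}$ if $l(uv)=l(u)+l(v)$, and $\delta_u\delta_v=0$ otherwise. This makes $N$ into the Nil Hecke ring, which is presented by the generators $\delta_i$, the relations $\delta_i^2=0$ and the braid relations. It acts on $\Hr^*(K/T)$ by $\langle n\cdot y,x\rangle=\langle y,xn\rangle$. If $\partial_w$ denotes the action of $\delta_w$, then
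\[ \alpha_i\,\partial_i y=y-r_iy,\qquad \partial_i(yz)=\partial_i(y)\,z+r_i(y)\,\partial_i(z). \]
The map $\psi^*$ intertwines $\partial_i$ with the divided difference operator $(1-r_i)/\alpha_i$. In particular $S$ is stable under $N$ and $W$. The map $N\to\Hr_*(K/K_J)$ is onto, with kernel $\sum_{j\in J}N\delta_j$.

\item[(F2)] (\cite[Lemma 8.5, Theorem 8.7 and Section 9]{Ki}.) The map $\pi_*:H\to N$ is a map of algebras, and the action of $K$ on $K/T$ induces the action $h\cdot x=\pi_*(h)x$ of $H$ on $N$.

\item[(F3)] (\cite{K}, \cite[Remark 2.2 and Section 6]{Ki}.) The kernel of $\psi^*$ is generated by a regular sequence, of degrees $2d_j$ say. The algebra $\Hr^*(K/T)$ is free over $S$, and $B$ is dual to $\Hr^*(K/T)\otimes_S\F$. The Hopf kernel $\Lambda$ of $H\to B$ is an exterior algebra on classes of degrees $2d_j-1$. Hence
\[ P(N)=P(S)P(B),\qquad P(H)=P(\Lambda)P(B). \]

\item[(F4)] (\cite[Section 6 and Corollary 7.3]{Ki}.) If $\F$ has positive characteristic, then $S$ is a finite dimensional Poincar\'e duality algebra of top degree $2m=2\sum(d_j-1)$, and every class of positive degree in $\Hr^*(K)$ is nilpotent.

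\item[(F5)] (The Chevalley formula, \cite[Chapter 11]{Ku}.) If $\F=\Q$ and $\lambda=\sum n_i\delta^{r_i}$ with all $n_i>0$, then $\langle\lambda^{l(w)},\delta_w\rangle>0$ for every $w$. So $\lambda$ is not nilpotent if $W$ is infinite.
\end{enumerate}

The coproduct on the homology of a space will always be the one induced by the diagonal. We make repeated use of the freeness theorem of Milnor and Moore \cite[Theorem 4.4]{MM}, in a relative form which is proved by their argument.

\begin{defn}
Let $U$ be a connected Hopf algebra concentrated in even degrees. Let $C$ be a connected coalgebra with a left $U$-action, such that the coproduct is $U$-linear and the map $U\to C$, $u\mapsto u\cdot 1$, is injective. A \emph{$(U,C)$-module} is a non-negatively graded left $U$-module $M$ with a $U$-linear coaction $\rho:M\to M\otimes C$. Here $U$ acts diagonally on tensor products. We put $M^{\co}=\{x\in M \mid \rho(x)=x\otimes 1\}$.
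\end{defn}

\begin{lemma}\label{hopf}
Let $M$ be a $(U,C)$-module, let $q:M\to Q=\F\otimes_UM$ be the projection, and let $\chi=(q\otimes 1)\rho:M\to Q\otimes C$. Then:
\begin{enumerate}
\item[(a)] $M$ is a free $U$-module.
\item[(b)] $\chi$ is $U$-linear and injective, and $\chi^{-1}(Q_0\otimes C)=U\cdot M_0$.
\item[(c)] Every $(U,C)$-submodule of $M$ is a direct summand as a $U$-module.
\item[(d)] If $M$ is finitely generated over $U$, then $M^{\co}$ is finite dimensional.
\end{enumerate}
\end{lemma}

\begin{proof}
The map $\chi$ is $U$-linear, where $U$ acts trivially on $Q$. A graded linear section of $q$ gives a surjection $\phi:U\otimes Q\to M$. For $y\in Q_j$ we have
\[ \chi\phi(u\otimes y)\equiv y\otimes (u\cdot 1) \pmod{Q_{<j}\otimes C}. \]
Since $U\to C$ is injective, $\chi\phi$ is injective, and it carries an element into $Q_0\otimes C$ only if that element lies in $U\otimes Q_0$. This proves (a) and (b). Part (c) follows by applying (a) to the quotient. Finally $\chi(x)=q(x)\otimes 1$ for $x\in M^{\co}$, so $M^{\co}$ embeds in $Q$.
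\end{proof}

\begin{claim}\label{ann}
$N$ is a free left $B$-module, and the annihilator of $B^+N$ in $\Hr^*(K/T)$ is $S$.
\end{claim}

\begin{proof}
Freeness is Lemma \ref{hopf} with $U=B$ and $M=C=N$. By (F3), $S$ annihilates $B^+$. Being stable under $N$, it annihilates $B^+N$. Both $S$ and the annihilator have Poincar\'e series $P(N)/P(B)$.
\end{proof}

Next we resolve the trivial module over $N$. The descent set $\Des(w)=\{i\mid l(wr_i)<l(w)\}$ of an element $w\in W$ is spherical, and it contains $J$ if and only if $w=vw_J$ with $l(w)=l(v)+l(w_J)$ \cite[Chapter 4]{D}. So for spherical $J$, the left ideal
\[ M_J=N\delta_{w_J} \]
has as a basis the $\delta_w$ with $J\subseteq\Des(w)$. The left annihilator of $\delta_{w_J}$ is $\sum_{j\in J}N\delta_j$. By (F1) and (F2), $M_J$ is therefore the $H$-module $\Hr_*(K/K_J)$ with degrees raised by $2l(w_J)$. Order $I$, and put
\[ \Cx_s=\bigoplus_{J\text{ spherical},\ |J|=s}M_J. \]
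Define $\Cx_s\to\Cx_{s-1}$ as the alternating sum of the inclusions $M_J\subseteq M_{J-\{j\}}$.

\begin{lemma}\label{res}
The sequence $0\to\Cx_{|I|}\to\cdots\to\Cx_1\to\Cx_0=N\to\F\to 0$ is an exact sequence of left $N$-modules.
\end{lemma}

\begin{proof}
As a complex of vector spaces, $\Cx_*$ is the direct sum over $w\in W$ of the spans of the copies of $\delta_w$. The summand belonging to $w$ is the augmented chain complex of the simplex with vertex set $\Des(w)$, shifted by one. It is exact unless $w=1$.
\end{proof}

\begin{remark}
This is the Nil Hecke analogue of the cellular chain complex of the Davis complex \cite{D}. Closely related acyclicity statements underlie the homotopy decomposition of $BK$ in \cite{Ki1,BK}.
\end{remark}

\section{Sub Hopf algebras of finite index}\label{index}

Now let $\F$ have characteristic $p>0$. Let $H^{(k)}\subseteq\Hr^*(K)$ be the subalgebra generated by the classes of degree at most $k$. It is a sub Hopf algebra, and it is finite dimensional by (F4). Let $U_k\subseteq H$ be the dual of $\Hr^*(K)\mm H^{(k)}$. The $U_k$ form a descending chain of normal sub Hopf algebras of $H$, and $H\mm U_k$ is dual to $H^{(k)}$. Note that $U_k$ vanishes in degrees $1,\dots,k$.

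Let $k_0$ be the largest of the numbers $2m+1$ and $2l(w_J)$, for $J$ spherical. In the rest of this section $U=U_k$ for some $k\geq k_0$.

\begin{claim}\label{free}
$U$ is concentrated in even degrees, and it maps injectively to $\Hr_*(K/K_J)$ for every spherical $J$. The $U$-modules $H$, $N$ and $M_J$ are free of finite rank, and the polynomial $P(N)/P(U)$ is palindromic.
\end{claim}

\begin{proof}
By (F3), the algebra $\Hr^*(K)$ is generated by the image of $\Hr^*(K/T)$ and classes of degrees $2d_j-1\leq 2m+1$. By the Leray-Hirsch theorem, $\Hr^*(K/T)$ is generated by $\Hr^*(K/K_J)$ and classes of degree at most $2l(w_J)$. So $\Hr^*(K/K_J)$ maps onto the dual of $U$, which gives the first sentence.

The module $H$ is free by \cite[Theorem 4.4]{MM}, with $P(H)=P(U)P(H^{(k)})$. Lemma \ref{hopf} with $M=C=\Hr_*(K/K_J)$ shows that the $M_J$ are free, including $M_\varnothing=N$. By (F3),
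\[ P(\Lambda)\cdot P(N)/P(U)=P(S)\,P(H^{(k)}). \]
The series $P(N)/P(U)$ has non-negative coefficients. The other three are palindromic polynomials, by (F3), (F4) and Borel's structure theorem for Hopf algebras. Hence $P(N)/P(U)$ is a palindromic polynomial. Finally, each $M_J$ is a quotient of $N$.
\end{proof}

We identify $U$ with its image in $N$. Right multiplication on $N$ makes $\Hom_U(N,U)$ into a left $N$-module.

\begin{lemma}\label{frob}
$\Hom_U(N,U)$ is a free left $N$-module of rank one.
\end{lemma}

\begin{proof}
Let $\Sigma\subseteq\Hr^*(K/T)$ be the annihilator of $U^+N$. It is dual to $Q=\F\otimes_UN$, so it is finite dimensional. It is a subalgebra because $U^+N$ is a coideal. Choose $\omega\neq 0$ in the top degree of $\Sigma$.

In the notation of Lemma \ref{hopf} for $M=C=N$, the cap product with $y\in\Sigma$ is the map $(y\otimes 1)\chi:N\to N$, which is $U$-linear. For $x\in N$ the class $\omega\cap x$ is killed by $\Sigma^+$. So $\chi(\omega\cap x)\in Q_0\otimes N$, and Lemma \ref{hopf}(b) gives $\omega\cap x\in U$. We obtain a map of left $N$-modules
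\[ \Theta:N\longrightarrow\Hom_U(N,U),\qquad \Theta(n)(x)=\omega\cap(xn). \]
Let $n\neq 0$ be homogeneous. The Leibniz rule shows that
\[ \partial_w(\omega z)=w(\omega)\,\partial_wz+\sum_{l(v)<l(w)}y_{v,w}\,\partial_vz \]
with classes $y_{v,w}$ independent of $z$. Since $w(\omega)\neq 0$, the operator $z\mapsto n\cdot(\omega z)$ has the form $\sum y_v\partial_v$, where the $y_v\in \Hr^*(K/T)$ are not all zero. Take $v$ of least length with $y_v\neq 0$. Then $n\cdot(\omega\delta^v)=y_v\neq 0$. So $\langle\omega\delta^v,xn\rangle\neq 0$ for some $x$, and $\Theta(n)\neq 0$.

Thus $\Theta$ is injective, of degree $-\deg\omega$. Since $P(Q)$ is palindromic, the target has Poincar\'e series $P(Q)(t^{-1})\,P(U)=t^{-\deg\omega}P(N)$. So $\Theta$ is bijective.
\end{proof}

\begin{proof}[Proof of Theorem \ref{virtual}]
Part (a) follows from Lemma \ref{res} and Claim \ref{free}. For (b), we must find the cohomology of
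\[ \Hom_U(\Cx_*,U)=\Hom_N(\Cx_*,\Hom_U(N,U))\cong\Hom_N(\Cx_*,N). \]
Evaluation at $\delta_{w_J}$ identifies $\Hom_N(M_J,N)$ with the set of $x\in N$ such that $\delta_jx=0$ for all $j\in J$, which is $\delta_{w_J}N$. A basis is therefore given by the right multiplications by those $\delta_w$ for which $J\cap\Des(w^{-1})=\varnothing$. Right multiplication by any other $\delta_w$ is zero on $M_J$. Let $L_w$ be the simplicial complex of spherical subsets of $I-\Des(w^{-1})$. Our complex is then the direct sum of the augmented cochain complexes of the $L_w$, shifted by one, and
\[ \Ext_U^s(\F,U)\cong\bigoplus_{w\in W}\widetilde{\Hr}{}^{\,s-1}(L_w,\F). \]
By a theorem of Davis \cite[Theorem 8.5.1]{D}, the right hand side is $\Hr^s(W,\F[W])$. The largest $s$ for which this is nonzero is the virtual cohomological dimension of $W$ over $\F$. By (a) it is also the projective dimension of $\F$ over $U$, which is the global dimension of the connected algebra $U$.

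For the last assertion we use Wilkerson's theorem \cite{W} that a finite dimensional connected cocommutative Hopf algebra has finitely generated cohomology. So $\Ext_{H\mm U}(\F,\F)$ is a Noetherian ring. It acts on the spectral sequence
\[ \Ext_{H\mm U}(\F,\Ext_U(\F,\F))\Longrightarrow\Ext_H(\F,\F). \]
By (a), $\Ext_U(\F,\F)$ is finite dimensional, so it has a finite filtration with quotients $\F$. Hence the $E_2$-term is a finitely generated module over $\Ext_{H\mm U}(\F,\F)$, and so is the abutment.
\end{proof}

\section{The degrees of generators and relations}\label{deg}

We continue to assume that $\F$ has characteristic $p>0$. For spherical $J$, the image of $S$ in $\Hr^*(K_J/T)$ is the subalgebra generated in degree two. Let $2m_J$ be its top degree. If $|J|\leq 2$, this subalgebra is all of $\Hr^*(K_J/T)$ and $m_J=l(w_J)$, with one exception: when $p=2$ and $J$ has type $G_2$, one has $m_J=3$ and $l(w_J)=6$ (see \cite{K}).

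\begin{claim}\label{gens}
The $B$-module $M_J$ is generated in degrees at most $2(m-m_J+l(w_J))$. It is free if $S$ maps onto $\Hr^*(K_J/T)$.
\end{claim}

\begin{proof}
By Claim \ref{ann}, the dual of $\F\otimes_B\Hr_*(K/K_J)$ is $S\cap\Hr^*(K/K_J)$. Let $y$ be a nonzero homogeneous element of this intersection. Let $z\in S$ have degree $2m_J$ and nonzero restriction to $K_J/T$. By the Leray-Hirsch theorem $yz$ is a nonzero element of $S$, so $\deg y\leq 2m-2m_J$. This is the first assertion.

If $S$ maps onto $\Hr^*(K_J/T)$, then $\Hr^*(K/T)=S\cdot\Hr^*(K/K_J)$, so $\Hr^*(K/K_J)$ maps onto the dual of $B$. Lemma \ref{hopf} then applies with $U=B$ and $M=C=\Hr_*(K/K_J)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{degrees}]
The generators and relations in a minimal presentation of a connected algebra correspond to bases of $\Tor_1(\F,\F)$ and $\Tor_2(\F,\F)$. By Claim \ref{gens}, $\Cx_0$ and $\Cx_1$ are free over $B$. Replacing $\Cx_2$ by a minimal free cover, we get the beginning of a free resolution of $\F$. So $\Tor^B_s(\F,\F)$ is a subquotient of $\F\otimes_B\Cx_s$ for $s=1,2$, and (a) follows from Claim \ref{gens}.

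For (b), use the spectral sequence
\[ \Tor_a^B(\F,\Tor_b^\Lambda(\F,\F))\Longrightarrow\Tor^H_{a+b}(\F,\F). \]
The $B$-module $\Tor_b^\Lambda(\F,\F)$ has a finite filtration whose quotients are trivial modules in degrees at most $b(2m+1)$. So the terms with $a+b=1$ lie in degrees at most $2m+1$, and those with $a+b=2$ in degrees at most $4m+2$. In the exceptional case we have used that $m\geq m_J=3$, so that $2m+6\leq 4m$. The bounds are shown to be attained in Section \ref{ex}.
\end{proof}

\section{Coefficient rings of positive characteristic}\label{bock}

In this section and the next $\F=\F_p$. The groups $\Hr_*(K/T,\Z)$ are free. So for any abelian group $L$, the map $(1,\pi):K\to K\times K/T$ induces a coaction
\[ \rho:\Hr_*(K,L)\longrightarrow\Hr_*(K,L)\otimes\Hr_*(K/T,\Z). \]
It commutes with coefficient homomorphisms and connecting homomorphisms. The kernels and images of these are therefore subcomodules. The map $(1,\pi)$ is $K$-equivariant. Hence if $L$ is an $\F_p$-vector space, then $\Hr_*(K,L)=H\otimes L$ is a $(U_k,N)$-module for every $k\geq k_0$.

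Let $Z^r\subseteq H$ be the image of $\Hr_*(K,\Z/p^r)$, and let $D^r\subseteq H$ be the image of the integral classes killed by $p^{r-1}$. Then $Z^r$ is a subalgebra, $D^r$ is an ideal in it, and $E^r=Z^r/D^r$ is the $r$-th term of the Bockstein spectral sequence. The differential $\beta^r$ has kernel $Z^{r+1}/D^r$ and image $D^{r+1}/D^r$. This is a spectral sequence of differential Hopf algebras, and $P(E^\infty)=P(\Hr_*(K,\Q))$ \cite{Br}. By the previous paragraph it is also a spectral sequence of $N$-comodules.

\begin{lemma}\label{lift}
For every $r$ there is a $k\geq k_0$ with $U_k\subseteq Z^r$. For any such $k$, the $U_k$-module $E^r$ is free of finite rank. The space $(E^r)^{\co}$ is finite dimensional.
\end{lemma}

\begin{proof}
If $U_k\subseteq Z^r$, then $D^r\subseteq Z^r$ are $(U_k,N)$-submodules of $H$. So the last two assertions follow from the first, by Lemma \ref{hopf} and Claim \ref{free}.

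We prove the first by induction, starting from $Z^1=H$. Suppose that $U_k\subseteq Z^r$, and choose $k'\geq k$ larger than the top degree of $(E^r)^{\co}$. Let $f:U_{k'}\to E^r$ be the map induced by $\beta^r$. Suppose $f\neq 0$, and let $u$ be homogeneous of least degree with $f(u)\neq 0$. Write its coproduct as $\sum u'\otimes u''$ with $u',u''\in U_{k'}$. By minimality,
\[ \rho(f(u))=\sum f(u')\otimes\pi_*(u'')=f(u)\otimes 1. \]
So $f(u)\in(E^r)^{\co}$. But $u$ has positive degree, hence degree greater than $k'$, and so $\deg f(u)\geq k'$. This contradicts the choice of $k'$. Therefore $f=0$, which says that $U_{k'}\subseteq Z^{r+1}$.
\end{proof}

\begin{thm}\label{torsion}
If $R$ is a commutative Noetherian ring with $p^rR=0$, then $\Omega=\Hr_*(K,R)$ is of type $\FP$.
\end{thm}

\begin{proof}
Choose $U=U_k\subseteq Z^r$ as in Lemma \ref{lift}. Put $R_i=p^iR/p^{i+1}R$ and $\Gamma=U\otimes R_0$. Let $\Omega^i$ be the image of $\Hr_*(K,p^iR)$ in $\Omega$. These are ideals with $\Omega^i\Omega^j\subseteq\Omega^{i+j}$ and $\Omega^r=0$. Consider the maps
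\[ \Omega\xleftarrow{\ \iota\ }\Hr_*(K,p^iR)\xrightarrow{\ \kappa\ }\Hr_*(K,R_i)=H\otimes R_i. \]
The long exact coefficient sequence gives
\[ \Omega^i/\Omega^{i+1}\cong\operatorname{Im}\kappa\,/\,\kappa(\operatorname{Ker}\iota). \]
Both maps are $R$-linear maps of comodules, and they commute with left multiplication by $\Hr_*(K,\Z/p^r)$. Every element of $U$ lifts to this ring. So $\operatorname{Im}\kappa$ and $\kappa(\operatorname{Ker}\iota)$ are $(U,N)$-submodules of $H\otimes R_i$, and also $\Gamma$-submodules. Taking $i=0$, we see that $\Gamma$ is a subring of $\Omega/\Omega^1$. The isomorphism above is then one of $\Gamma$-modules.

We claim that $M=\Omega^i/\Omega^{i+1}$ is of type $\FP$ over $\Gamma$. By Lemma \ref{hopf}(c), $\F\otimes_U\operatorname{Im}\kappa$ is an $R_0$-submodule of $(\F\otimes_UH)\otimes R_i$. Since $R_0$ is Noetherian, it is finitely generated, and so is its quotient $Q=\F\otimes_UM$. By Lemma \ref{hopf}(a), $M$ is free over $U$. Hence the $\Gamma$-submodules $U\cdot M_{\leq j}$ form a finite filtration of $M$ with quotients $U\otimes Q_j$. Each $Q_j$ is of type $\FP$ over $R_0$, so each $U\otimes Q_j$ is of type $\FP$ over $\Gamma$. The claim follows.

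Call a graded $\Omega$-module $Y$ \emph{good} if it has a finite filtration $Y=Y^0\supseteq Y^1\supseteq\cdots\supseteq 0$ by graded submodules, with $\Omega^iY^j\subseteq Y^{i+j}$, such that $\operatorname{gr}Y$ is of type $\FP$ over $\Gamma$. The trivial module $R$, filtered by the $p^iR$, is good. Indeed, one resolves $R_i=\F\otimes R_i$ by tensoring the resolution of Theorem \ref{virtual}(a) with a resolution of $R_i$ over $R_0$.

Given a good module $Y$, choose finitely many bihomogeneous generators of $\operatorname{gr}Y$ and lift them to $Y$. This gives a filtered map $Y_0\to Y$, where $Y_0$ is a finite sum of copies of $\Omega$ with shifted degrees and filtrations. It is onto on associated graded modules. As the filtrations are finite, it is onto in each filtration. Its kernel $Y'$, with the induced filtration, therefore fits into an exact sequence
\[ 0\to\operatorname{gr}Y'\to\operatorname{gr}Y_0\to\operatorname{gr}Y\to 0. \]
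The middle term is of type $\FP$ over $\Gamma$ by the claim, so $Y'$ is good. Starting with $Y=R$ and iterating, we obtain the required resolution.
\end{proof}

\section{The integral Pontrjagin ring}

\begin{thm}\label{integral}
If $W$ is infinite, then for every prime $p$ the algebra $Z=\Hr_*(K,\Z)\otimes\F_p$ is not finitely generated.
\end{thm}

\begin{proof}
We regard $Z$ as the subalgebra $\bigcap_r Z^r$ of $H$. It contains every $D^r$. Suppose that $Z$ is generated in degrees at most $a$. For all large $r$ we have $Z^r=Z$ in these degrees, and we consider only such $r$. Then $Y^r=Z/D^r$ is the subalgebra of $E^r$ generated by all classes of degree at most $a$. It is therefore a sub Hopf algebra. It consists of cycles, so the surjection $Y^r\to Y^{r+1}$ is a map of Hopf algebras.

Since $\Hr_*(K/T,\Z)$ has no torsion, $\pi_*$ kills $D^r$ and induces a surjection of Hopf algebras $Y^r\to\pi_*Z\subseteq B$. Its Hopf kernel is $Y^r\cap(E^r)^{\co}$, which is finite dimensional by Lemma \ref{lift}. Poincar\'e series are multiplicative in extensions of connected Hopf algebras \cite[Section 4]{MM}. So
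\[ f_r=P(Y^r)/P(\pi_*Z) \]
is a polynomial with non-negative integer coefficients. Moreover $f_r/f_{r+1}$ is the Poincar\'e series of the Hopf kernel of $Y^r\to Y^{r+1}$, so $f_{r+1}\leq f_r$ coefficientwise. The sequence $f_r$ is thus eventually constant. Hence $D^r=D^{r+1}$, that is $\beta^r=0$, for all large $r$.

Choose $r$ with $E^r=E^\infty$, and $U\subseteq Z^r$ as in Lemma \ref{lift}. Then $P(E^r)=P(\Hr_*(K,\Q))$. Write $S_\Q$ and $\Lambda_\Q$ for the rational versions of $S$ and $\Lambda$. From (F3) over $\Q$ we get
\[ P(S_\Q)\cdot\frac{P(E^r)}{P(U)}=P(\Lambda_\Q)\cdot\frac{P(N)}{P(U)}. \]
Both fractions are polynomials with non-negative coefficients and constant term $1$. So $S_\Q$ is finite dimensional, which contradicts (F5).
\end{proof}

\section{The rational Pontrjagin ring}\label{rat}

In this section $\F=\Q$. Our aim is to prove:

\begin{thm}\label{rational}
If $W$ is virtually abelian, then $H=\Hr_*(K,\Q)$ is left Noetherian, and hence of type $\FP$. Otherwise $H$ is not finitely generated.
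\end{thm}

We first turn finite generation into a functional equation.

\begin{claim}\label{equation}
Suppose that $B$ is finitely generated. Then for every large odd integer $k$ there is an $f_k\in S$ with $f_k-r_if_k=\alpha_i^k$ for all $i\in I$.
\end{claim}

\begin{proof}
Let $k$ be odd. For spherical $J$, put $g_J=\frac12\sum\gamma^k$, summed over the positive roots $\gamma$ of $K_J$. For $i\in J$ the reflection $r_i$ negates $\alpha_i$ and permutes the other positive roots. So $g_J-r_ig_J=\alpha_i^k$ in $\Hr^*(BT)$, and therefore $\partial_ig_J=\alpha_i^{k-1}$ in $S$.

Define a linear form on words of length $k$ in the letters $\delta_i$ by
\[ f_k(\delta_{i_1}\cdots\delta_{i_k})=\partial_{i_1}\cdots\partial_{i_{k-1}}(\alpha_{i_k}^{k-1})\in\Q. \]
It respects any defining relation of $N$ that does not involve the last letter, since the $\partial_i$ satisfy these relations. A defining relation at the end of a word uses only indices from one spherical set $J$. On words $x$ ending in a letter from $J$ we have $f_k(x)=x\cdot g_J$, so such a relation is respected too. Thus $f_k$ is a class in $\Hr^{2k}(K/T)$ with $\partial_if_k=\alpha_i^{k-1}$. By (F1), $f_k-r_if_k=\alpha_i^k$.

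We have $N^+\cdot f_k\subseteq S$, so $f_k$ annihilates $B^+N^+$. If $2k$ exceeds the degrees of the generators of $B$, then $B_{2k}\subseteq B^+B^+$, so $f_k$ annihilates all of $B^+N$. By Claim \ref{ann}, $f_k\in S$.
\end{proof}

Until the end of Lemma \ref{nosolution} we assume that $A$ is indecomposable and that $W$ is not virtually abelian. Let $X=\Hr^2(K/T,\Z)$. For $\lambda=\sum n_i\delta^{r_i}$ write $\lambda(h_i)=n_i$. Then $\alpha_j(h_i)=a_{ij}$ and $r_i\lambda=\lambda-\lambda(h_i)\alpha_i$ \cite[Claims 3.1 and 5.1]{Ki}. Let $V\subseteq X\otimes\Q$ be the span of the $\alpha_i$. Fix an odd prime $p$, and let $G$ be the closure of the image of $W$ in $\GL(X\otimes\Z_p)$. It is a compact $p$-adic Lie group. The following properties are proved in the Appendix.

\begin{lemma}\label{closure}
Under these assumptions:
\begin{enumerate}
\item[(a)] Some $\lambda\in V$ has $\lambda(h_i)>0$ for all $i$, and $W$ acts faithfully on $V$.
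\item[(b)] Every subgroup of finite index in $W$ acts irreducibly on $V\otimes\Qbar$.
\item[(c)] Every continuous homomorphism from an open subgroup of $G$ to $\Z_p$ is zero.
\item[(d)] There are constants $C_1,C_2>0$ with the following properties for all $e\geq 1$. Every element of $W$ is congruent modulo $p^e$ to one of length at most $C_1p^e$. The $W$-orbit of each $\alpha_i$ in $X/p^eX$ has at least $C_2p^{2e}$ elements.
\end{enumerate}
\end{lemma}

We use the classical cocycle of a Coxeter group that records the walls crossed by a gallery (see for instance \cite[Section 2]{Y}):
\[ c:W\longrightarrow\Z[X],\qquad c(w)=\sum_{\gamma>0,\ w^{-1}\gamma<0}\bigl([\gamma]-[-\gamma]\bigr). \]
The sum is over real roots, each replaced by its class in $X$, and it has $l(w)$ terms. One has $c(vw)=c(v)+v\,c(w)$ and $c(r_i)=[\alpha_i]-[-\alpha_i]$. Let $c_e(w)$ be the image of $c(w)$ in $\Z[X/p^eX]$, and let $W(p^e)$ be the kernel of the action of $W$ on $X/p^eX$.

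\begin{lemma}\label{interp}
Suppose that the classes $f_k\in S$ of Claim \ref{equation} exist for all large odd $k$. Then $c_e$ vanishes on $W(p^e)$ for every $e\geq 1$.
\end{lemma}

\begin{proof}
The class $\lambda$ of Lemma \ref{closure}(a) is not nilpotent, by (F5). So some minimal prime $\mathfrak q$ of $S\otimes\Qbar$ does not contain it. The group $W$ permutes the finitely many minimal primes. Hence $\mathfrak q\cap(V\otimes\Qbar)$ is a proper subspace stable under a subgroup of finite index, and it is zero by Lemma \ref{closure}(b). Extend the $p$-adic absolute value to the fraction field of $(S\otimes\Qbar)/\mathfrak q$, and let $E$ be the completion. We get a map of $\Qbar$-algebras $\theta:S\otimes\Qbar\to E$ which is injective on $V\otimes\Q_p$.

Put $\Xi=\bigcup_iG\alpha_i\subset V\otimes\Q_p$. This compact set contains all real roots, is stable under $-1$, and does not contain $0$. So $\theta$ is a continuous, injective, nowhere zero function on $\Xi$. For a continuous function $\phi:\Xi\to E$, let $c_\phi(w)\in E$ be the result of evaluating $\phi$ on $c(w)$. The ultrametric inequality gives a bound independent of $w$:
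\[ |c_\phi(w)|\leq\sup_\Xi|\phi|. \]
Let $\mathcal F$ be the $E$-vector space of those $\phi$ for which $c_\phi$ extends from $W$ to a continuous function on $G$. The bound shows that $\mathcal F$ is closed under uniform limits.

Say that $f_k$ exists for all odd $k>2a$. For these $k$, the cocycle $W\to S$ obtained from $c$ by sending $[\gamma]$ to $\gamma^k$ agrees with $w\mapsto 2(f_k-wf_k)$ on the generators, and hence everywhere. So
\[ c_{\theta^k}(w)=2\,\theta(f_k-wf_k). \]
Since $S$ is generated by $X$, this is a polynomial in the matrix entries of $w$. Thus $\theta^k\in\mathcal F$.

Now let $\phi$ be any odd continuous function on $\Xi$. By Kaplansky's theorem \cite{Ka}, a continuous function on a compact subset of a non-archimedean field, with values in that field, is a uniform limit of polynomials. So $\phi/\theta^{2a}$ is a uniform limit of polynomials in $\theta$. Take odd parts and multiply by $\theta^{2a}$. This exhibits $\phi$ as a uniform limit of linear combinations of the $\theta^k$ with $k>2a$ odd. Hence $\phi\in\mathcal F$.

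We apply this to an odd function $\phi:X/p^eX\to\Z$, regarded as a locally constant function on $\Xi$. By the cocycle identity, $c_\phi$ restricts to a homomorphism $W(p^e)\to\Z$. It extends to a continuous homomorphism from the closure of $W(p^e)$, which is open in $G$, to $\Z_p$. By Lemma \ref{closure}(c) it is zero. So for $w\in W(p^e)$, the odd element $c_e(w)$ is killed by every odd function, and it must vanish.
\end{proof}

\begin{lemma}\label{nosolution}
For large $e$, the cocycle $c_e$ does not vanish on $W(p^e)$.
\end{lemma}

\begin{proof}
If it does, then it factors through the finite group $W/W(p^e)$. Let $\mu\in\Q[X/p^eX]$ be the average of its values. Averaging the cocycle identity gives $c_e(w)=\mu-w\mu$. We view $\mu$ as a function on $X/p^eX$. It is odd, and
\[ \mu-r_i\mu=[\alpha_i]-[-\alpha_i]. \]
Note that $\alpha_i\neq-\alpha_i$ in $X/p^eX$, since $\alpha_i(h_i)=2$ and $p$ is odd. Evaluating at $\alpha_i$ gives $\mu(\alpha_i)=\frac12$. Evaluating at $x\neq\pm\alpha_i$ gives $\mu(x)=\mu(r_ix)$. It follows that the ordinary absolute value $|\mu|$ is $W$-invariant, so it equals $\frac12$ on the orbit of $\alpha_i$. On the other hand, the coefficients of $c_e(w)$ have absolute sum at most $2l(w)$. By Lemma \ref{closure}(d),
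\[ \tfrac12\,C_2\,p^{2e}\leq\sum_x|\mu(x)|\leq 2\,C_1\,p^e. \]
This fails for large $e$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{rational}]
The dual $B^*$ is a connected commutative Hopf algebra in even degrees, so it is a polynomial algebra. If $W$ is virtually abelian, then the coefficients of $P(N)$ grow polynomially. So do those of $P(B)$, and therefore $B^*$ has finitely many generators. By (F3), $\Hr^*(K)$ is finitely generated, so the graded Lie algebra of primitives of $H$ is finite dimensional. Its enveloping algebra is $H$ \cite{MM}, which is therefore left Noetherian by the Poincar\'e-Birkhoff-Witt theorem.

Now suppose that $W$ is not virtually abelian. The algebra $B$ is the same for both forms of $K$, and the simply connected form is the product of the groups attached to the indecomposable components of $A$. So $B$ is the tensor product of the corresponding algebras, and each factor is a quotient of $H$. For one of the components the Weyl group is not virtually abelian. By Claim \ref{equation} and Lemmas \ref{interp} and \ref{nosolution}, that factor is not finitely generated.
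\end{proof}

\begin{remark}
In \cite[Remark 6.9]{Ki} it is asked when $\Hr^*(K,\Q)$ and $\Hr^*(K/T,\Q)$ are finitely generated. In both cases the condition is that $W$ be virtually abelian. Indeed, finite generation passes in turn from $B^*$ to $\Hr^*(K/T)$, to $\Hr^*(K)$, and to $H$. This is much easier than Theorem \ref{rational}, since it can also be read off from the growth of $W$ \cite{H} (compare \cite{ZJ}). Growth gives no obstruction to finite generation of the non commutative ring $H$.
\end{remark}

\section{Arbitrary coefficients}

We can now assemble the main theorem.

\begin{proof}[Proof of Theorem \ref{main}]
Write $\Omega=\Hr_*(K,R)$. Clearly (b) implies (a).

(c) $\Rightarrow$ (b). The left ideal $\Omega^+$ has finitely many homogeneous generators $x_1,\dots,x_a$. By induction on the degree they generate $\Omega$ as an algebra. So $\Omega=\mathcal T/\mathfrak a$, where $\mathcal T$ is the free associative $R$-algebra on the $x_j$. The kernel of the corresponding surjection $\Omega^{\oplus a}\to\Omega^+$ is $\mathfrak a/\mathfrak a\mathcal T^+$. It is a finitely generated left module by Schanuel's lemma. Homogeneous lifts of its generators generate $\mathfrak a$ as a two-sided ideal, again by induction on the degree.

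(d) $\Rightarrow$ (c). If (c) holds for two coefficient rings, then it holds for their product. In case (i), $R$ is a finite product of rings killed by prime powers, and Theorem \ref{torsion} applies. In case (ii), the torsion ideal $\mathfrak t$ of $R$ is finitely generated, so it is killed by some integer $n>0$. Then $\mathfrak t\cap nR=0$, and $\mathfrak t+nR=R$ because $n$ is invertible in $\overline R$. So $R\cong\overline R\times R/nR$. The second factor falls under (i). For the first, tensor the resolution given by Theorem \ref{rational} with $\overline R$. In case (iii), $\Omega$ is a finitely generated $R$-module, and hence a left Noetherian ring.

(a) $\Rightarrow$ (d). We may assume that $\overline R\neq 0$ and that $W$ is infinite. Since $\overline R$ is flat over $\Z$, we have $\Hr_*(K,\overline R)=\Hr_*(K,\Z)\otimes\overline R$, and $\Omega$ maps onto this algebra. So $\Hr_*(K,\Z)\otimes\F$ is a finitely generated $\F$-algebra for every field $\F$ that receives a map from $\overline R$. The same then holds for the prime field of $\F$, as one sees by considering indecomposables. There is such a field of characteristic zero, because $\overline R\otimes\Q\neq 0$. So $W$ is virtually abelian by Theorem \ref{rational}. By Theorem \ref{integral} there is no such field of positive characteristic. So every prime is invertible in $\overline R$, and (ii) holds.
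\end{proof}

\section{Examples}\label{ex}

Let $\F$ have characteristic $p>0$. When $S$ maps onto $\Hr^*(K_J/T)$, a basis of $M_J$ over $B$ has Poincar\'e series
\[ t^{2l(w_J)}\,P(S)/P(\Hr^*(K_J/T)). \]
This is a monic polynomial of degree $2m$. We use it to show that the bounds of Theorem \ref{degrees} are attained.

Suppose first that $|I|=n\geq 2$ and that $m_{ij}=\infty$ for all $i\neq j$. Then $\Cx_*$ is a free resolution over $B$ of length one. So $B$ is a free associative algebra, and its generators have Poincar\'e series
\[ 1+P(S)\,\frac{(n-1)t^2-1}{1+t^2}. \]
There are $n-1$ generators of degree $2m$. For $n=2$ we recover the polynomial algebra on one generator found in \cite[Section 10]{Ki}.

Next suppose that $|I|=3$, that all $m_{ij}$ are finite, that $W$ is infinite and that $p$ is odd. Then $\Cx_*$ is a free resolution over $B$ of length two. In degree $2m$ the complex $\F\otimes_B\Cx_*$ has Euler characteristic $1-3+3=1$. So $B$ needs a relation of degree $2m$.

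The remaining bounds are attained by compact groups. For $G_2$ at $p=2$ we have $m=3$ and $B=\F[x_6]/(x_6^2)$, with its relation in degree $2m+6$. For $SU(2)$ we have $m=1$ and $H=\Lambda(x_3)$, with its generator in degree $2m+1$ and its relation in degree $4m+2$.

\section{Appendix}

Here we prove Lemma \ref{closure}. Recall that $A$ is indecomposable and that $W$ is not virtually abelian.

\begin{proof}[Proof of (a)]
The matrix $A$ is of indefinite type, since Weyl groups of finite and affine type are virtually abelian. By \cite[Theorem 4.3]{K2} there is a vector $(u_j)$, which we may take rational, with $\sum_ja_{ij}u_j<0$ for all $i$. Put $\lambda=-\sum u_j\alpha_j$. If $w\neq 1$, then $w^{-1}h_i$ is a negative coroot for some $i$. So $(w\lambda)(h_i)<0$, and $w\lambda\neq\lambda$.
\end{proof}

\begin{proof}[Proof of (b)]
A nonzero $W$-submodule of $V\otimes\Qbar$ contains a vector $v$ with $v(h_i)\neq 0$ for some $i$. It then contains $\alpha_i$, and by indecomposability all the $\alpha_j$. So $W$ acts irreducibly.

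It suffices to treat a normal subgroup $W'$ of finite index. By Clifford's theorem, $V\otimes\Qbar$ is a sum of irreducible $W'$-submodules of equal dimension. This dimension is at least two, since otherwise $W'$ would be abelian by (a). If $V'$ is one of these submodules, then it meets the hyperplane fixed by $r_i$ nontrivially. So $V'\cap r_iV'\neq 0$, and $r_iV'=V'$. This holds for all $i$, so $V'$ is the whole space.
\end{proof}

\begin{proof}[Proof of (c)]
Write $X_p=X\otimes\Q_p$ and $V_p=V\otimes\Q_p$, and let $\gG\subseteq\operatorname{End}(X_p)$ be the Lie algebra of $G$. Elements of $G$ have determinant $\pm1$ and act trivially on $X_p/V_p$. So elements of $\gG$ have trace zero and map $X_p$ into $V_p$. Let $\gS$ be the image of $\gG$ in $\mathfrak{sl}(V_p)$, and let $\mathfrak n$ be the kernel.

A subspace of $V\otimes\Qbar$ stable under $\gG$ is stable under an open subgroup of $G$, hence under a subgroup of finite index in $W$. By (b), $\gS$ acts absolutely irreducibly. Its elements have trace zero, so it is semisimple. It is nonzero since $\dim V\geq 2$. Under the adjoint action, $\mathfrak n$ is a submodule of $\Hom(X_p/V_p,V_p)$, and so it is a sum of copies of $V_p$. Therefore $[\gG,\mathfrak n]=\mathfrak n$, and it follows that $[\gG,\gG]=\gG$.

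A continuous homomorphism from an open subgroup of $G$ to $\Z_p$ is analytic \cite[Chapter 9]{DDMS}, and its differential must vanish. So it is trivial on an open subgroup. Its image is then finite, and hence zero.
\end{proof}

\begin{proof}[Proof of (d)]
The group $G$ has an open uniform pro-$p$ subgroup $G_0$ whose elements are congruent to $1$ modulo $p$ \cite[Chapter 8]{DDMS}. The Frattini subgroup of $G_0$ is open and $W$ is dense in $G$, so we may choose topological generators $g_1,\dots,g_d$ of $G_0$ in $W$. By \cite[Proposition 3.7]{DDMS}, every element of $G_0$ has the form $g_1^{n_1}\cdots g_d^{n_d}$ with $n_j\in\Z_p$. Modulo $p^e$ we may take the $n_j$ to be integers with $0\leq n_j<p^e$. The finitely many cosets of $G_0$ have representatives in $W$. This gives $C_1$.

Next we show that $\dim\gS v\geq 2$ for every nonzero $v\in V_p$. Extend scalars to $\Qbar$. The lines $[v]$ with $\dim\gS v\leq 1$ form a closed subvariety of projective space, stable under the connected semisimple group with Lie algebra $\gS$. If it were not empty, it would contain the highest weight line, by Borel's fixed point theorem. But the highest weight is nonzero, so for a highest weight vector $v$ the space $\gS v$ contains both $v$ and a nonzero vector of lower weight.

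So we may choose $\xi,\eta\in\gG$ such that $\xi\alpha_i$ and $\eta\alpha_i$ are linearly independent. The analytic map $(a,b)\mapsto\exp(a\xi)\exp(b\eta)\,\alpha_i$ sends a neighbourhood of $0\in\Z_p^2$ into $G\alpha_i$, and its differential at $0$ is injective. On a smaller ball it therefore shrinks distances by at most a constant factor. So $G\alpha_i$ meets at least $C_2p^{2e}$ residue classes modulo $p^e$, for some $C_2>0$. The same classes are met by $W\alpha_i$.
\end{proof}

\end{document}
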